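\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\FM}{{\rm FM}}
\newcommand{\Br}{{\rm Br}}

\begin{document}
\title{On Ma's correspondence between cusps and twisted Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ma matches the twisted Fourier--Mukai partners of a complex
projective $K3$ surface with the $0$-dimensional cusps of its K\"ahler moduli.
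A short proof is given, which also covers a twisted initial surface.
The partner belonging to an isotropic vector $l$ has second cohomology
$l^{\perp}/\Z l$, and its Brauer class is given by the $(0,2)$-part of any
integral vector pairing to $-1$ with $l$.
With this definition the correspondence reduces to extending an isometry
across a hyperbolic plane.
\end{abstract}

\section{Introduction}\label{intro}

Let $(S,\alpha)$ be a twisted projective $K3$ surface over $\C$, and let $N$ be
the algebraic part of its twisted Mukai lattice $H$.
The K\"ahler moduli of $(S,\alpha)$ is an arithmetic quotient of the Hermitian
symmetric domain attached to $N$.
Its $0$-dimensional cusps are orbits of primitive isotropic vectors $l\in N$,
and we write $\mathcal{C}^{d}(S,\alpha)$ for the set of those with $(l,N)=d\Z$.
Let $\FM^{d}(S,\alpha)$ consist of the isomorphism classes of twisted $K3$
surfaces $(X,\beta)$ such that $\beta$ has order $d$ and
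$D^{b}(X,\beta)\simeq D^{b}(S,\alpha)$.
Those whose twisted Mukai lattice admits an orientation-preserving Hodge
isometry onto $H$ form a subset $\FM^{d}(S,\alpha)^{+}$.
A trivial $\alpha$ is dropped from the notation.

The aim of this paper is a simple proof of the following result,
which is Theorems 1.1 and 3.7 of \cite{Ma}.

\begin{theorem}[Ma; Theorem \ref{bijection} below]\label{main}
For all $(S,\alpha)$ and all $d\geq 1$ there is a canonical bijection
\[
\mathcal{C}^{d}(S,\alpha)\simeq \FM^{d}(S,\alpha)^{+}.
\]
For $\alpha=1$ this reads $\mathcal{C}^{d}(S)\simeq\FM^{d}(S)$.
Hence the K\"ahler moduli of $S$ has exactly $\sum_{d}\#\FM^{d}(S)$ cusps of
dimension $0$.
\end{theorem}

The case $\alpha=1$, $d=1$ was proved in \cite{Ma1}.
Hartmann's account of it \cite[Sect.~3.2]{Ha} points out that the partner is
determined by the Hodge structure $l^{\perp}/\Z l$.
For $d>1$ no hyperbolic plane in $N$ contains $l$.
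Ma therefore enlarges both $N$ and its orthogonal complement and glues them to
a new unimodular lattice.
To return from this lattice to $H$ he compares twisted and untwisted
discriminant forms (\cite[2.2--2.5 and 3.3]{Ma}), and he invokes Yoshioka's
moduli spaces of twisted sheaves \cite{Yo}, after moving $l$ to a vector of
nonzero rank (\cite[3.4--3.6]{Ma}).

We stay inside $H$, where a vector $u$ with $(u,l)=1$ always exists.
It need not be algebraic, and we take $-u^{0,2}$ as the definition of the
Brauer class.
That this class has order $d$ is a one-line calculation.
The only step of substance is Proposition \ref{key}: the resulting twisted $K3$
surface determines the pair $(H,l)$.
Applied to two vectors of $H$, it gives injectivity.
Applied to $(H,l)$ and the Mukai lattice of the new surface, it shows that this
surface is a partner.
So no separate existence argument is required.
Overlattices, the comparison of discriminant forms and the distinction of cases
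by rank are not needed either.

The ingredients have earlier sources.
Mukai \cite{Mu} identified $v^{\perp}/\Z v$ with the second cohomology of a
two-dimensional moduli space of sheaves with Mukai vector $v$.
C\u ald\u araru \cite[Theorem 1.1]{Ca} computed the obstruction to a universal
sheaf on that space from a vector pairing to $1$ with $v$.
Our Definition \ref{construction} turns these two formulae into a definition.
Closest to our argument is Huybrechts' Lemma 2.6 in \cite{Hu2}, which
recognizes twisted Mukai lattices by splitting off a hyperbolic plane that need
not be algebraic.
We use the same splitting.
That lemma is an existence statement, and it does not treat uniqueness,
orientations or the order of the Brauer class; here existence is a formal
consequence of uniqueness.
Finally, the use of the point class to recover a surface is familiar from the
study of filtered equivalences, see for instance \cite{B-Y}.

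Two deep results are quoted, both of them inputs to \cite{Ma} as well.
One is the classical theory of periods of $K3$ surfaces.
The other is the twisted derived Torelli theorem, whose own proof uses
\cite{Yo}.
The latter enters only after the bijection has been established, to translate
Hodge isometries into derived equivalences and back.

Sect.~\ref{sec2} contains definitions and the quoted results.
Theorem \ref{main} is proved in Sect.~\ref{sec3}.
In Sect.~\ref{sec4}, which the proof does not use, we check that our bijection
is the very map defined by Ma.

\begin{notation*}
$K3$ surfaces are complex and projective, sheaf cohomology is analytic, and
equivalences are exact and $\C$-linear.
For a lattice $L$ we put $L_{K}=L\otimes K$, and $I^{d}(L)$ is the set of
primitive isotropic $l\in L$ with $(l,L)=d\Z$.
The Mukai pairing on $H^{0}\oplus H^{2}\oplus H^{4}$ is
$((r,x,s),(r',x',s'))=(x,x')-rs'-r's$.
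\end{notation*}

\section{Hodge lattices}\label{sec2}

\subsection{Preliminaries on $K3$ surfaces}\label{sec2.1}

A {\it Hodge lattice\/} is an even unimodular lattice $L$ with a line
$\C\omega\subset L_{\C}$, the period, such that $(\omega,\omega)=0$ and
$(\omega,\bar\omega)>0$.
We write $x\mapsto x^{0,2}$ for the projection of $L_{\C}$ onto the line
$L^{0,2}:=L_{\C}/\omega^{\perp}$, and put
\[
N(L):=\{x\in L \mid x^{0,2}=0\}.
\]
An isometry $\varphi:L\to L'$ is {\it Hodge\/} if it matches the periods, or
equivalently their orthogonal complements.
This holds exactly when there is a linear isomorphism
$\varphi^{0,2}:L^{0,2}\to L'^{\,0,2}$ with
\begin{equation}\label{hodge}
\varphi(x)^{0,2}=\varphi^{0,2}(x^{0,2})\qquad\text{for all }x\in L.
\end{equation}

If $X$ is a $K3$ surface and $L=H^{2}(X,\Z)$, then $N(L)=NS(X)$ and
$L^{0,2}=H^{2}(\cO_{X})$.
As $H^{3}(X,\Z)=0$, the exponential sequence gives
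\begin{equation}\label{exp}
H^{2}(\cO_{X}^{\times})=H^{2}(\cO_{X})/\{x^{0,2}\mid x\in H^{2}(X,\Z)\}.
\end{equation}
The torsion subgroup is $\Br(X)$.
Thus each $\beta\in\Br(X)$ is the class of $B^{0,2}$ for some
$B\in H^{2}(X,\Q)$, called a {\it lift\/} of $\beta$.
The pair $(X,\beta)$ is a {\it twisted $K3$ surface}.
An isomorphism $(X,\beta)\simeq(X',\beta')$ is an isomorphism $f:X\to X'$ with
$f^{*}\beta'=\beta$.

\begin{theorem}[see {\cite[Chapters 7 and 8]{Hu1}}]\label{torelli}
Let $\Lambda$ be a Hodge lattice of signature $(3,19)$ such that $N(\Lambda)$
is nondegenerate of signature $(1,\rho-1)$.
Let $C$ be one of the two components of
$\{y\in N(\Lambda)_{\R}\mid (y,y)>0\}$.

$(1)$ There are a $K3$ surface $X$ and a Hodge isometry
$\mu:H^{2}(X,\Z)\to\Lambda$ sending the ample classes into $C$.

$(2)$ If $(X',\mu')$ is a second such pair, there is an isomorphism
$f:X\to X'$ such that $f^{*}:H^{2}(\cO_{X'})\to H^{2}(\cO_{X})$ equals
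$(\mu^{-1}\mu')^{0,2}$.
\end{theorem}

Part (1) is the surjectivity of the period map, with $\mu$ replaced by $-\mu$
if necessary; $X$ is projective because $NS(X)$ has a class of positive square.
Part (2) is the global Torelli theorem.
Indeed, $\mu^{-1}\mu'$ respects the ample cones after composition with
reflections in $(-2)$-classes of $NS(X)$, and these reflections act trivially
on $H^{2}(\cO_{X})$.

\subsection{Oriented Mukai lattices}\label{sec2.2}

Let $H$ be a Hodge lattice of signature $(4,20)$ such that $N=N(H)$ is
nondegenerate of signature $(2,\rho)$, $\rho\geq 1$.
The space
\[
\{\C z\subset N_{\C}\mid (z,z)=0,\ (z,\bar z)>0\}
\]
has two components, which complex conjugation exchanges.
We call $H$ an {\it oriented Mukai lattice\/} once a component $\Omega^{+}$ has
been chosen.
An {\it isomorphism\/} of oriented Mukai lattices is an orientation-preserving
Hodge isometry, that is, one which matches the chosen components.

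The basic example comes from a twisted $K3$ surface $(X,\beta)$ and a lift $B$.
Multiplication by $e^{B}=(1,B,\frac12(B,B))$ is an isometry of $H^{*}(X,\Q)$
for the Mukai pairing.
One defines $\widetilde{H}(X,B,\Z)$ as the lattice $H^{*}(X,\Z)$ with period
$e^{B}\omega_{X}=(0,\omega_{X},(B,\omega_{X}))$.
Then $N_{\Q}=e^{B}(\Q\oplus NS(X)_{\Q}\oplus\Q)$, and $\Omega^{+}$ is the
component containing $\C e^{B+ih}$ for $h$ ample.

\begin{theorem}\label{derived}
Let $(X,\beta)$, $(X',\beta')$ be twisted $K3$ surfaces with lifts $B$, $B'$.

$(1)$ {\rm (\cite[Theorem 0.1]{H-S2})}
If there is an orientation-preserving Hodge isometry
$\widetilde{H}(X,B,\Z)\simeq\widetilde{H}(X',B',\Z)$, then
$D^{b}(X,\beta)\simeq D^{b}(X',\beta')$.

$(2)$ {\rm (\cite[Theorem 1.1]{C-S} and \cite[Theorem 0.4]{H-S1})}
If $D^{b}(X,\beta)\simeq D^{b}(X',\beta')$, then there is a Hodge isometry
$\widetilde{H}(X,B,\Z)\simeq\widetilde{H}(X',B',\Z)$.
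\end{theorem}

It remains to define the cusps.
Let $H=\widetilde{H}(S,B,\Z)$ for a lift $B$ of $\alpha$, and let
$T=N^{\perp}\subset H$.
The K\"ahler moduli is $\Gamma^{+}\backslash\Omega^{+}$, where
$\Gamma\subset O(N)$ is the image of the group of Hodge isometries of $H$ and
$\Gamma^{+}$ is the stabilizer of $\Omega^{+}$ in $\Gamma$.
In \cite{Ma}, $\Gamma$ is described as the group of those $\gamma\in O(N)$ which
correspond to some Hodge isometry $g$ of $T$ under the natural isomorphism
$\lambda:N^{\vee}/N\to T^{\vee}/T$ of \cite{Ni}.
This is the same group: $H/(N\oplus T)$ is the graph of $\lambda$, so the
condition says that $\gamma\oplus g$ preserves $H$.
The $0$-dimensional cusps of the Baily--Borel compactification \cite{B-B} are
the $\Gamma^{+}$-orbits of isotropic lines in $N_{\Q}$.
Since $-{\rm id}\in\Gamma^{+}$, those of divisibility $d$ form the set
\[
\mathcal{C}^{d}(S,\alpha)=\Gamma^{+}\backslash I^{d}(N).
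\]

\section{Isotropic vectors and twisted $K3$ surfaces}\label{sec3}

By a {\it pair\/} $(H,l)$ we mean an oriented Mukai lattice $H$ together with a
primitive isotropic vector $l\in N=N(H)$.
Isomorphisms of pairs are required to match the vectors.
We attach to a pair a Hodge lattice, a cone, and then a twisted $K3$ surface.
The complement $l^{\perp}$ is always taken in $H$.

Since $H$ is unimodular and $l$ is primitive, there is $u\in H$ with $(u,l)=1$.
Subtracting $\frac12(u,u)\,l$ from $u$ makes it isotropic and does not change
$u^{0,2}$.
For isotropic $u$ the sublattice $\Z u+\Z l$ is a hyperbolic plane, so we get
an orthogonal splitting
\begin{equation}\label{split}
H=(\Z u+\Z l)\oplus K,\qquad
K\stackrel{\simeq}{\longrightarrow}\Lambda_{l}:=l^{\perp}/\Z l .
\end{equation}
Thus $\Lambda_{l}$ is even unimodular of signature $(3,19)$.
The period $\omega$ of $H$ is orthogonal to $l$, and its class makes
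$\Lambda_{l}$ a Hodge lattice.
We identify $\Lambda_{l}^{0,2}$ with $H^{0,2}$ by pairing both with $\omega$,
so that a vector of $l^{\perp}$ and its class have the same $(0,2)$-part.
In particular $N(\Lambda_{l})=(N\cap l^{\perp})/\Z l$, which is nondegenerate of
signature $(1,\rho-1)$.

The orthogonal complement of a positive plane in $N_{\R}$ is negative definite,
so it cannot contain $l$.
Each point of $\Omega^{+}$ therefore has a generator $z$ with $(z,l)=1$.
Then ${\rm Im}\,z$ is orthogonal to $l$ and has positive square.
As $\Omega^{+}$ is connected, the classes of all these vectors ${\rm Im}\,z$ lie
in a single component $C_{l}$ of $\{y\in N(\Lambda_{l})_{\R}\mid (y,y)>0\}$.
The opposite orientation of $H$ replaces $z$ by $\bar z$, and hence $C_{l}$ by
$-C_{l}$.

\begin{definition}\label{construction}
Let $(X_{l},\mu)$ be given by Theorem \ref{torelli} (1) for
$(\Lambda_{l},C_{l})$.
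Using $\mu$ and (\ref{exp}), we set
\[
\beta_{l}:=[-u^{0,2}]\ \in\
H^{0,2}/\{x^{0,2}\mid x\in l^{\perp}\}=H^{2}(\cO_{X_{l}}^{\times}),
\]
where $u\in H$ is any vector with $(u,l)=1$.
\end{definition}

Two choices of $u$ differ by a vector of $l^{\perp}$ and give the same class.
By Theorem \ref{torelli} (2), two choices of $(X_{l},\mu)$ are related by an
isomorphism which matches the classes $\beta_{l}$.
Hence the isomorphism class of $(X_{l},\beta_{l})$ depends only on that of
$(H,l)$.

\begin{lemma}\label{basic}
$(1)$ If $l\in I^{d}(N)$, then $\beta_{l}$ has order $d$.
In particular $\beta_{l}\in\Br(X_{l})$.

$(2)$ Let $(X,\beta)$ be a twisted $K3$ surface with a lift $B$.
For $H=\widetilde{H}(X,B,\Z)$ and $l=(0,0,-1)$ we have
$(X_{l},\beta_{l})\simeq(X,\beta)$.
\end{lemma}

\begin{proof}
(1) For $k\in\Z$,
\[
\beta_{l}^{k}=1\iff ku\in N+l^{\perp}\iff k\in(N,l)=d\Z .
\]

(2) Here $l^{\perp}=H^{2}(X,\Z)\oplus H^{4}(X,\Z)$, so $\Lambda_{l}$ is
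$H^{2}(X,\Z)$ with its usual period.
Take $u=(1,0,0)$ and $z=e^{B+ih}$ with $h$ ample.
Both pair to $1$ with $l$, and the class of $z-u$ in $H^{2}(X,\C)$ is $B+ih$.
Taking imaginary parts gives $h\in C_{l}$, so we may choose $X_{l}=X$.
Taking $(0,2)$-parts gives $-u^{0,2}=B^{0,2}$, so $\beta_{l}=\beta$.
\end{proof}

\begin{proposition}\label{key}
Two pairs $(H,l)$ and $(H',l')$ are isomorphic if and only if
$(X_{l},\beta_{l})\simeq(X_{l'},\beta_{l'})$.
\end{proposition}

\begin{proof}
The ``only if'' part was noted after Definition \ref{construction}.
Conversely, choose $u\in H$ and $u'\in H'$ with $(u,l)=(u',l')=1$.
An isomorphism of the twisted surfaces induces a Hodge isometry
$g:\Lambda_{l}\to\Lambda_{l'}$ such that $g(C_{l})=C_{l'}$ and
$g^{0,2}(u^{0,2})=(u'+x)^{0,2}$ for some $x\in l'^{\perp}$.
Replace $u'$ by $u'+x$, and then make $u$ and $u'$ isotropic.
We now have
\[
g^{0,2}(u^{0,2})=u'^{\,0,2}.
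\]
By means of the splittings (\ref{split}), define an isometry $\varphi:H\to H'$
by
\[
\varphi(u)=u',\qquad \varphi(l)=l',\qquad \varphi|_{K}=g:K\to K'.
\]
The equality $\varphi(a)^{0,2}=g^{0,2}(a^{0,2})$ holds for $a=u$ by the choice
of $u'$, for $a=l$ because both sides vanish, and for $a\in K$ because $g$ is
Hodge.
So $\varphi$ is Hodge by (\ref{hodge}).
It induces $g$ on $\Lambda_{l}$, and if it reversed the orientation we would
have $g(C_{l})=-C_{l'}$.
Hence $\varphi$ is an isomorphism of pairs.
\end{proof}

\begin{theorem}\label{bijection}
For every twisted $K3$ surface $(S,\alpha)$ and every $d\geq1$, the rule
$[l]\mapsto(X_{l},\beta_{l})$ is a bijection from $\mathcal{C}^{d}(S,\alpha)$
onto $\FM^{d}(S,\alpha)^{+}$.
If $\alpha=1$, the target is all of $\FM^{d}(S)$.
\end{theorem}

\begin{proof}
Let $H=\widetilde{H}(S,B,\Z)$.
Two vectors $l,l'\in I^{d}(N)$ lie in the same $\Gamma^{+}$-orbit exactly when
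$(H,l)\simeq(H,l')$.
By Proposition \ref{key} the rule is well defined and injective.

To find its image, let $(X,\beta)$ be any twisted $K3$ surface, with a lift
$B'$.
For every primitive isotropic $l\in N$, Lemma \ref{basic} (2) and Proposition
\ref{key} give
\[
(X,\beta)\simeq(X_{l},\beta_{l})
\iff
\bigl(\widetilde{H}(X,B',\Z),(0,0,-1)\bigr)\simeq(H,l).
\]
So $(X,\beta)$ arises from some $l$ if and only if there is an
orientation-preserving Hodge isometry $\widetilde{H}(X,B',\Z)\simeq H$.
By Lemma \ref{basic} (1), this $l$ lies in $I^{d}(N)$ if and only if $\beta$ has
order $d$.
In view of Theorem \ref{derived} (1), the image is $\FM^{d}(S,\alpha)^{+}$.

Finally let $\alpha=1$ and $B=0$.
The map $(r,x,s)\mapsto(r,-x,s)$ is a Hodge isometry of $H$ which sends
$e^{ih}$ to $e^{-ih}$, so it reverses the orientation.
Composing with it if necessary, we can make the isometry in Theorem
\ref{derived} (2) orientation-preserving.
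Therefore $\FM^{d}(S)^{+}=\FM^{d}(S)$.
\end{proof}

\begin{remark}
Reinecke \cite[Theorem A]{Re} has shown that every Fourier--Mukai equivalence
between twisted $K3$ surfaces induces an orientation-preserving Hodge isometry.
With this additional input, $\FM^{d}(S,\alpha)^{+}=\FM^{d}(S,\alpha)$ for
every $\alpha$.
\end{remark}

\section{Comparison with the gluing construction}\label{sec4}

We recall how \cite[Sect.~3]{Ma} assigns a twisted $K3$ surface
$(S_{l},\alpha_{l})$ to $l\in I^{d}(N)$.
Let $t\in T^{\vee}$ represent $\lambda(l/d)$, so that $w:=l/d+t$ lies in $H$.
Put
\[
\widetilde{M}_{l}=N+\Z\,\tfrac{l}{d},\qquad T_{l}=T+\Z t .
\]
These two lattices are glued along the isomorphism of discriminant groups
induced by $\lambda$.
In other words, one forms the unimodular lattice $H_{l}\subset H_{\Q}$ generated
by $\widetilde{M}_{l}$, $T_{l}$ and those vectors of $H$ whose
$N_{\Q}$-component lies in $\widetilde{M}_{l}^{\vee}$.
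Next one chooses an isotropic $m\in\widetilde{M}_{l}$ with $(m,l/d)=1$, and
takes the orthogonal complement $\Lambda'$ of $m$ and $l/d$ in $H_{l}$, with
period $\omega$.
Let $C'$ be the cone generated by those $v\in N(\Lambda')_{\R}$ with $(v,v)=2$
for which the plane with basis $(m+l/d,\,v)$ is positively oriented, that is,
$\C(m+l/d+iv)\in\Omega^{+}$.
Then $S_{l}$ is the surface which Theorem \ref{torelli} attaches to
$(\Lambda',C')$, and its transcendental lattice is $T_{l}$.
Pairing with a lift identifies $\Br(S_{l})$ with ${\rm Hom}(T_{l},\Q/\Z)$, and
$\alpha_{l}$ is the homomorphism which kills $T$ and sends $t$ to $1/d$.

\begin{proposition}
We have $(S_{l},\alpha_{l})\simeq(X_{l},\beta_{l})$.
\end{proposition}

\begin{proof}
The $N_{\Q}$-component of $x\in H$ lies in $\widetilde{M}_{l}^{\vee}$ if and
only if $(x,l)\in d\Z$.
This holds for $w$ and for all vectors of $N$ and $T$, so
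\[
H_{l}=\{x\in H\mid (x,l)\in d\Z\}+\Z\,\tfrac{l}{d}.
\]
Taking the vectors orthogonal to $l$, we get
$\Lambda'\oplus\Z\frac{l}{d}=l^{\perp}+\Z\frac{l}{d}$.
Reduction modulo $\Q l$ therefore identifies the Hodge lattices $\Lambda'$ and
$\Lambda_{l}$.
For $v$ as above, $z=\frac1d(m+l/d+iv)$ satisfies $(z,l)=1$ and
${\rm Im}\,z=v/d$.
Hence $C'=C_{l}$, and we may take $S_{l}=X_{l}$.

The rational vector $b=m/d-u$ is orthogonal to $l$ and has $b^{0,2}=-u^{0,2}$,
so its class is a lift of $\beta_{l}$.
For $x\in T_{l}$ we have $(b,x)=-(u,x)$.
This is an integer for $x\in T$, and for $x=t$ it equals
$1/d-(u,w)\equiv 1/d$ modulo $\Z$.
Thus $\beta_{l}=\alpha_{l}$.
\end{proof}

\end{document}
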